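# The Hall algebra basis of a tame valued quiver is the canonical basis: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao and Xu constructed a bar-invariant basis of the composition algebra of a tame valued quiver. They proved that it agrees with Lusztig's canonical basis, index by index, up to sign. We give a short uniform proof, including the construction of the basis. It uses three elementary lemmas and a Bessel inequality, and needs no monomial basis, no Hall polynomials for tame quivers and no reduction to the simply-laced case. A separate argument shows that the sign is $+1$ in every affine type.

## 1. Introduction

Lusztig [L1] and Li–Lin [LL] described the affine canonical basis by explicit intersection cohomology sheaves. Building on [DDX, LXZ], Xiao, Xu and Zhao [XXZ] constructed a bar-invariant basis $\{C_a\}$ from the representations of a tame quiver. They showed that it is the canonical basis $\{B_a\}$ in simply-laced type.

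The main theorem of Xiao and Xu [XX, Theorems 1.2 and 7.1] is that $C_a=\pm B_a$ for every tame valued quiver. They also remove the sign in types $\tilde B_n$ and $\tilde C_n$. I know no other proof of these results. The later papers [SZ, WX] concern simply-laced types, and [BN] concerns a different, algebraically defined PBW basis.

The proof in [XX] has five stages:

1. construct an extended composition algebra, using Hall polynomials for tame valued quivers;
2. prove that its PBW basis is almost orthonormal;
3. construct a triangular monomial basis;
4. show, by examining how tubes and generic extensions fold, that the unfolded monomials remain triangular;
5. apply the simply-laced theory of [XXZ] and compare norms.

**What is new.** Section 3 proves the theorem keeping, of these stages, only the comparison of norms. A dimension count replaces the extended algebra. The necessary lower bound on the norm comes from generic modules alone, where it is the orthogonality of characters of symmetric groups. The proof works over $\mathbb Z[v^{\pm1}]$, and it cites no lemma of [XX] or [XXZ]. Section 4, which is not needed for that theorem, proves $C_a=B_a$ in all types.

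**Credit for ideas.** The recursion in Lemma 2 is of Harder–Narasimhan type [Re]. The sums of regular modules used there appear in [H, LXZ]. The products formed from them appear in [XX, §5.8], after the bases have been built; here they are the starting point. Lemma 3 is the valued form of [XXZ, Proposition 7.3], and supports of trace functions are used in [XXZ, §11]. Transporting Kashiwara operators by braid operators, as in Lemma 4, follows [Sa, TW] and [XX, §8].

## 2. Setting, quoted results and statement

Besides standard representation theory, Theorem A uses the four published results (I)–(IV) below. All four are also background in [XX], and (II) is needed to state the theorem.

### 2.1. Modules

Let $Q$ be an acyclic tame quiver with an automorphism $\sigma$. Let $\Gamma$ be the associated valued quiver, with vertex set $\mathbf I$. We identify $\mathbb N\mathbf I$ with the $\sigma$-invariant dimension vectors of $Q$. Write $|\nu|$ for total dimension, $\langle\ ,\ \rangle$ for the Euler form, $\delta$ for the minimal imaginary root, and $\partial=\langle\delta,-\rangle$ for the defect.

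A *module* is a representation of $\Gamma$ over $\mathbb F_q$, and $\hom=\dim_{\mathbb F_q}\operatorname{Hom}$. We recall the structure of modules from [DR, DD].

The indecomposables can be listed as
$$P_1,P_2,\dots;\qquad\text{the regular ones};\qquad\dots,I_2,I_1,$$
with negative, zero and positive defect respectively. If $M$ precedes $M'$ and they are not both regular, then $\operatorname{Hom}(M',M)=0=\operatorname{Ext}^1(M,M')$.

The regular modules form an extension-closed abelian subcategory. It is a direct sum of tubes, with no Hom or Ext between different tubes. The indecomposables in a tube of rank $r$ are uniserial objects $[j;l)$, with top indexed by $j\in\mathbb Z/r$ and length $l$. The object $[j;l)$ is projective among objects of the tube of Loewy length at most $l$. An object is *aperiodic* if, for each $l$, some $[j;l)$ is not a summand of it.

A module is *homogeneous* if its summands lie in tubes of rank one. Its dimension vector is then a multiple of $\delta$. The $P_t$, the $I_t$ and the simple objects of tubes of rank $\geq2$ are *exceptional*: their endomorphism rings are fields and they have no self-extensions. Their dimension vectors are distinct real roots.

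Every module has a unique decomposition
$$M(c)\oplus Z,\qquad M(c)=M(c_-)\oplus M(c_0)\oplus M(c_+).$$
Here $c_-$ and $c_+$ list the multiplicities of the $P_t$ and $I_t$, while $c_0$ lists those of the indecomposables in tubes of rank $\geq2$. The module $Z$ is homogeneous, of dimension vector $m\delta$ say. We call $(c,m)$ the *type* of the module. The set of types does not depend on $q$.

For types of the same dimension vector, put $(c',m')\preceq(c,m)$ if the following conditions hold:

- $c'_-\geq c_-$ and $c'_+\geq c_+$ lexicographically;
- if $c'_-=c_-$ and $c'_+=c_+$, then $m'\leq m$;
- if also $m'=m$, then $M(c_0')$ and $M(c_0)$ have the same regular composition factors, and $\hom(T,M(c_0'))\geq\hom(T,M(c_0))$ for all $T$ in tubes of rank $\geq 2$.

Let $\mathcal G$ be the set of pairs $a=(c,\lambda)$ with $\lambda$ a partition. The type of $a$ is $(c,|\lambda|)$, and $a'<a$ means that the type of $a'$ is strictly smaller. Let $\mathcal G^{\rm ap}$ consist of those $a$ for which $M(c_0)$ is aperiodic in every tube.

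### 2.2. Hall algebras

The Hall algebra $\mathcal H_q$ has a basis of isomorphism classes. With $v=\sqrt q$, its product is
$$[M][M']=v^{\langle M,M'\rangle}\sum_{[L]}\#\{K\subset L: K\cong M',\ L/K\cong M\}\,[L].$$
Put $\langle M\rangle=v^{\hom(M,M)-\dim M}[M]$, and write $x=\sum x(M)\langle M\rangle$ for $x\in\mathcal H_q$. Directly from the definition,
$$\langle M\rangle\langle M'\rangle=\langle M\oplus M'\rangle\quad\text{if }\operatorname{Hom}(M',M)=0=\operatorname{Ext}^1(M,M').\tag{1}$$
For exceptional $M$, the element $\langle M^n\rangle$ is the divided power $\langle M\rangle^{(n)}$ with parameter $v^{\langle M,M\rangle}$.

Let $\mathcal A=\mathbb Z[v^{\pm1}]$. Let $\mathbf U$ be the positive part of the quantum group of $\Gamma$ over $\mathbb Q(v)$, with generators $u_i$. Its canonical basis $\mathbf B$ is a bar-invariant $\mathcal A$-basis of the integral form $\mathbf U_{\mathcal A}$. For Lusztig's bilinear form, $(b,b)\in1+v^{-1}\mathbb Z[[v^{-1}]]$ for all $b\in\mathbf B$ [L2, Chapter 14].

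**(I) Ringel–Green** [R1, G]. Sending $u_i$ to the normalized simple module $\langle S_i\rangle$ embeds $\mathbf U_{\mathcal A}$ in $\prod_q\mathcal H_q$. Lusztig's form specializes to
$$(x,y)=\sum_{[M]}\frac{|\operatorname{End}M|}{|\operatorname{Aut}M|}\,x(M)\,y(M),\tag{2}$$
and the coproduct of $\mathbf U$ specializes to the adjoint of Hall multiplication.

An identity with coefficients in $\mathbb Q(v)$ means one that holds after clearing denominators. It can therefore be evaluated at all large $q$.

Following [XX], define
$$H_m=v^{-|m\delta|}\sum_{\substack{Z\text{ homogeneous}\\ \underline{\dim}Z=m\delta}}[Z],\qquad S_\lambda=\det(H_{\lambda_i-i+j}),$$
$$N_{(c,\lambda)}=\langle M(c_-)\rangle\langle M(c_0)\rangle\,S_\lambda\,\langle M(c_+)\rangle .$$
The $H_m$ commute, because the Hall algebra of a tube of rank one is commutative (see §2.4). By (1), $N_{(c,\lambda)}$ is supported on modules of type $(c,|\lambda|)$, and its value at $M(c)\oplus Z$ is $S_\lambda(Z)$.

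### 2.3. Sheaves

Fix a prime $p$. Whenever geometry is used, $q$ is a power of $p$. Let $\mathbb E_\nu$ be the representation space of $Q$ over $\overline{\mathbb F}_p$, with base-change group $G_\nu$. Let $\mathrm{Fr}$ be the $q$-Frobenius composed with $\sigma$. Isomorphism classes of modules correspond to $\mathrm{Fr}$-stable orbits, and this correspondence preserves dimensions of Hom spaces [DD].

Let $X(c,m)\subset\mathbb E_\nu$ consist of the representations
$$\bigl(M(c)\otimes\overline{\mathbb F}_p\bigr)\oplus Z_1\oplus\dots\oplus Z_m,$$
where the $Z_i$ are pairwise nonisomorphic simple objects of rank-one tubes of $Q$. This is a smooth, irreducible, locally closed, $m$-parameter family of orbits [L1]. Thus, for any module $M$ in it,
$$\dim X(c,m)=\dim G_\nu-\hom(M,M)+m.\tag{3}$$

Ordering the $Z_i$ gives an $\mathfrak S_m$-covering of $X(c,m)$. Hence each irreducible character $\chi^\lambda$ of $\mathfrak S_m$ gives an irreducible local system $\mathcal L_\lambda$. For a module $M$ in $X(c,m)$, let $\mu(M)$ be the cycle type of $\mathrm{Fr}$ acting on the $Z_i$. The natural Frobenius trace of $\mathcal L_\lambda$ at $M$ is $\chi^\lambda(\mu(M))$.

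**(II) Classification** [L1, LL; L2, Chapters 12–14]. The basis $\mathbf B$ is indexed by the $\sigma$-stable simple Lusztig sheaves. These are the sheaves $\mathrm{IC}(X(c,|\lambda|),\mathcal L_\lambda)$ with $(c,\lambda)\in\mathcal G^{\rm ap}$. We write $B_{(c,\lambda)}\in\mathbf B$ for the corresponding element.

The classification is usually indexed by aperiodic data for $Q$. Regular simples of $\Gamma$ correspond to Frobenius orbits of regular simples of $Q$. So a $\sigma$-stable datum is aperiodic exactly when its folding is aperiodic in tubes of rank $\geq2$ and zero in tubes that fold to rank one. This gives the indexing in (II).

**(III) Trace functions** [L4]. Let $b\in\mathbf B$ have degree $\nu$ and underlying sheaf $\mathcal P$. There is an isomorphism $\mathrm{Fr}^*\mathcal P\cong\mathcal P$, making $\mathcal P$ pure of weight $0$, such that
$$b=v^{\dim G_\nu-|\nu|}\sum_{[M]}\operatorname{tr}(\mathrm{Fr},\mathcal P_M)\,[M]\quad\text{in }\mathcal H_q.$$

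This holds for arbitrary quivers with an admissible automorphism. The power of $v$ is the normalization under which flag complexes give monomials. Signs, including the choice of $\sqrt q$, are absorbed in the isomorphism.

### 2.4. Tubes

Consider a tube of rank $r$ whose simple objects have endomorphism field $\mathbb F_{q^d}$. Its Hall algebra, with its basis and form, is that of nilpotent representations of the cyclic quiver with $r$ vertices over $\mathbb F_{q^d}$.

This standard identification needs no equivalence of categories. The projectivity of the $[j;l)$ determines the sizes of Hom spaces. It also shows that $\operatorname{Aut}M$ acts on the top of $M$ through the full parabolic subgroup determined by the lengths of the summands. Every orbit of this group on subobjects of the top contains a coordinate subobject. So the Hall numbers with semisimple quotient agree in the two categories. This suffices, since semisimple objects generate the Hall algebra of a cyclic quiver [VV; M, II.2].

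**(IV) Cyclic quivers** [R2; L1, §5; DDX]. The Hall numbers of a cyclic quiver are integer polynomials in the size of the field. For $r\geq2$ and aperiodic $M$, the $\mathcal A$-algebra generated by divided powers of the simples contains an element
$$y_M\in\langle M\rangle+\sum_{M'}\mathcal A\langle M'\rangle,$$
where $M'$ runs over the proper degenerations of $M$.

Such an $M'$ has the same composition factors as $M$, and $\hom(T,M')\geq\hom(T,M)$ for all $T$.

### 2.5. The theorems

**Theorem A.** Let $a\in\mathcal G^{\rm ap}$.

1. There is a unique $E_a\in\mathbf U$ such that $E_a-N_a$ is a linear combination of $N_{a'}$ with $a'\notin\mathcal G^{\rm ap}$. Only indices $a'<a$ occur, and the coefficients lie in $\mathcal A$. The $E_a$ form an $\mathcal A$-basis of $\mathbf U_{\mathcal A}$.
2. There is a unique bar-invariant $C_a\in E_a+\sum_{a'}v^{-1}\mathbb Q[v^{-1}]E_{a'}$. Only indices $a'<a$ occur in the sum, and
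$$C_a\in N_a+\sum_{a'<a}v^{-1}\mathbb Z[v^{-1}]\,N_{a'}.\tag{4}$$
3. $C_a=\pm B_a$. In particular, $\{\pm C_a\}$ is the signed canonical basis.

The order in [XX] refines ours by also comparing partitions. By the uniqueness assertions, $E_a$ and $C_a$ are the elements $E(\mathbf c,t_\lambda)$ and $C(\mathbf c,t_\lambda)$ of [XX]. So part 3 is their main theorem.

**Theorem B.** $C_a=B_a$ for every tame valued quiver and every $a\in\mathcal G^{\rm ap}$.

## 3. Proof of Theorem A

**Lemma 1.** For a module $M$ in $X(c,m)$ and $\lambda\vdash m$,
$$N_{(c,\lambda)}(M)=q^{-m/2}\chi^\lambda(\mu(M)).\tag{5}$$
As $q\to\infty$, uniformly in the complex numbers $w_\lambda$,
$$\sum_{[M]\text{ in }X(c,m)}\Bigl|\sum_{\lambda\vdash m}w_\lambda N_{(c,\lambda)}(M)\Bigr|^2=(1+o(1))\sum_{\lambda\vdash m}|w_\lambda|^2.\tag{6}$$

*Proof.* Write $M=M(c)\oplus Z$ and $\mu=\mu(M)$. Then $Z$ is a sum of nonisomorphic regular simples, with dimension vectors $\mu_j\delta$ and endomorphism fields $\mathbb F_{q^{\mu_j}}$. Thus $\hom(Z,Z)=m$, and the regular submodules of $Z$ are its partial sums.

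It follows that $(H_{n_1}\cdots H_{n_s})(Z)$ is $q^{-m/2}$ times the number of ways to distribute the cycles of $\mu$ into boxes of sizes $n_1,\dots,n_s$. This number is the value at $\mu$ of the permutation character of $\mathfrak S_m/\prod\mathfrak S_{n_i}$. The determinantal formula for $\chi^\lambda$ [M, I.7] gives (5).

By (3), $\dim X(0,1)=\dim G_\delta=\dim\mathbb E_\delta$. So $X(0,1)$ is open and dense in $\mathbb E_\delta$. Its stabilizers are the scalars, so its number of $\mathrm{Fr}^e$-stable orbits is
$$(q^e-1)\,|X(0,1)^{\mathrm{Fr}^e}|\big/|G_\delta^{\mathrm{Fr}^e}|=(1+o(1))q^e.$$
Hence $\mathrm{Fr}$ has $(1+o(1))q^e/e$ cycles of length $e$ on the set of orbits. Therefore $X(c,m)$ contains $(1+o(1))q^m/z_\mu$ modules of cycle type $\mu$, where $z_\mu$ is the order of the centralizer in $\mathfrak S_m$. Now (6) is the orthogonality of characters. ∎

For large $q$, the $N_{(c,\lambda)}$ with $\lambda\vdash m$ are thus linearly independent on $X(c,m)$, and all other $N_a$ vanish there. In particular, the $N_a$ are linearly independent over $\mathbb Q(v)$.

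**Lemma 2.** For each $a=(c,\lambda)\in\mathcal G^{\rm ap}$ there is an element $E_a\in\mathbf U_{\mathcal A}$ with
$$E_a\in N_a+\sum\mathcal A\,N_{a'},$$
where the sum is over $a'<a$ with $a'\notin\mathcal G^{\rm ap}$ and $c'_\pm=c_\pm$. These elements form a $\mathbb Q(v)$-basis of $\mathbf U$.

*Proof.* Number the vertices of $\Gamma$ so that every arrow goes from a smaller to a larger number. Each module has exactly one filtration with factors $S_1^{\nu_1},S_2^{\nu_2},\dots$ from the top. Hence
$$\mathfrak m_\nu:=u_1^{(\nu_1)}u_2^{(\nu_2)}\cdots=v^{\langle\nu,\nu\rangle-|\nu|}\sum_{\underline{\dim}M=\nu}[M].\tag{7}$$
For $\partial(\nu)=0$, let $R_\nu$ be the part of this sum with $M$ regular.

Call the elements $\langle P_t^n\rangle$, $\langle I_t^n\rangle$ and $R_\nu$ of nonzero degree *blocks*. Distinct blocks have distinct degrees, because the dimension vectors of the $P_t$ and $I_t$ are pairwise nonproportional and have nonzero defect. By (1), $\mathfrak m_\nu$ is the sum of all products
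$$\langle P_1^{n_1}\rangle\langle P_2^{n_2}\rangle\cdots R_{\nu'}\cdots\langle I_2^{n'_2}\rangle\langle I_1^{n'_1}\rangle$$
of degree $\nu$, each multiplied by a power of $v$ determined by the Euler form. At most one of these products is a single block. The others involve only blocks of smaller degree. By induction on $|\nu|$, every block lies in $\mathbf U_{\mathcal A}$.

Let $L$ be simple in a tube of rank $\geq2$. A regular module $M$ of dimension vector $n\,\underline{\dim}L$, with $n>0$, satisfies $\langle L,M\rangle>0$. So it contains $L$, with regular quotient. By induction and $\operatorname{Ext}^1(L,L)=0$, we get $M\cong L^n$. Thus $\langle L^n\rangle=R_{n\,\underline{\dim}L}$ is a block, and the elements $y_M$ of (IV) lie in $\mathbf U_{\mathcal A}$. Let $y_{c_0}$ be their product over the components of $M(c_0)$ in the different tubes.

By (IV), the $\mathcal A$-span of all the $\langle M(c_0')\rangle$ is an algebra. By (1), it commutes with the $H_n$, and
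$$R_{m\delta}=H_m+\sum_{\substack{n<m\\ \underline{\dim}M(c_0')=(m-n)\delta}}v^{-\dim\operatorname{End}M(c_0')}\,\langle M(c'_0)\rangle H_n .$$
Expand the following determinant with its factors in row order. We obtain
$$\langle M(c_-)\rangle\;y_{c_0}\;\det\bigl(R_{(\lambda_i-i+j)\delta}\bigr)\;\langle M(c_+)\rangle\ \in\ N_a+\sum_{a'<a,\ c'_\pm=c_\pm}\mathcal A\,N_{a'},$$
because every term other than $N_a$ has either a smaller homogeneous part or a more degenerate $c_0$. The left side lies in $\mathbf U_{\mathcal A}$. By induction on $a$, subtract multiples of the $E_{a'}$ to remove the lower aperiodic terms. This gives $E_a$.

The $E_a$ are linearly independent. By (II), their number in degree $\nu$ is $\dim\mathbf U_\nu$. ∎

**Lemma 3.** If a module of type $(c',m')$ lies in the closure of $X(c,m)$, then $(c',m')\preceq(c,m)$.

*Proof.* Consider the functions $\hom(-,P_t)$, $\hom(I_t,-)$ and $\hom(T,-)$, with $T$ in a tube of rank $\geq2$. After extension of scalars, they are upper semicontinuous on $\mathbb E_\nu$ and constant on $X(c,m)$.

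If $t$ is the first place where $c'_-$ and $c_-$ differ, the first function gives
$$\bigl(c'_-(t)-c_-(t)\bigr)\hom(P_t,P_t)\geq0.$$
So $c'_-\geq c_-$. Dually, $c'_+\geq c_+$.

If both are equalities, the third function gives $\hom(T,M(c'_0))\geq\hom(T,M(c_0))$. Take $T=[j;l)$ with $l$ large. This shows that each regular simple occurs as a composition factor of $M(c'_0)$ at least as often as of $M(c_0)$. Hence $m'\leq m$, and equality forces the composition factors to agree. ∎

**Proof of Theorem A.** By Lemma 2, every element of $\mathbf U$ is a combination of the $N_{a'}$, and is determined by its aperiodic coefficients. This proves the uniqueness of $E_a$. It also lets us write, for $a=(c,\lambda)\in\mathcal G^{\rm ap}$,
$$B_a=\sum_{a'\in\mathcal G}g_{a'a}N_{a'}=\sum_{a'\in\mathcal G^{\rm ap}}g_{a'a}E_{a'},\qquad g_{a'a}\in\mathbb Q(v).$$
Put $m=|\lambda|$.

*Triangularity.* By (III) and Lemma 3, $B_a$ vanishes on $X(c',m')$ unless $(c',m')\preceq(c,m)$. By Lemma 1, $g_{a'a}=0$ unless the type of $a'$ is $\preceq(c,m)$.

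*Leading term.* On $X=X(c,m)$, the sheaf of $B_a$ is $\mathcal L_\lambda[\dim X]$. Since $\mathcal L_\lambda$ is irreducible, the Frobenius structure in (III) is a scalar multiple of the natural one. By purity, the scalar has absolute value $q^{-\dim X/2}$. Using (3) and (5), we get
$$B_a(M)=\zeta_q\,q^{-m/2}\chi^\lambda(\mu(M))=\zeta_q\,N_a(M)\quad\text{for all $M$ in }X,$$
with $|\zeta_q|=1$. By Lemma 1, $g_{a'a}=0$ for the other indices $a'$ of type $(c,m)$. Also $g_{aa}(\sqrt q)^2=1$ for all large $q$, so $g_{aa}=\pm1$.

*Integrality.* The matrix $(g_{a'a})$ on aperiodic indices of a given degree is triangular with diagonal entries $\pm1$. Its inverse expresses the $E_a\in\mathbf U_{\mathcal A}$ in the basis $\mathbf B$, so the inverse has entries in $\mathcal A$. Hence so does the matrix itself. Thus the $E_a$ form an $\mathcal A$-basis, and Lemma 2 gives $g_{a'a}\in\mathcal A$ for all $a'\in\mathcal G$.

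*Lower terms.* The weights in (2) are at least $1$. Keep only the modules lying in one of the disjoint sets $X(c',m')$, and apply (6):
$$1+o(1)=(B_a,B_a)\ \geq\ (1+o(1))\Bigl(1+\sum_{a'<a}g_{a'a}(\sqrt q)^2\Bigr).$$
So $g_{a'a}(\sqrt q)\to0$ for $a'<a$. This means that $g_{a'a}\in v^{-1}\mathbb Z[v^{-1}]$.

The element $C_a=g_{aa}B_a$ therefore has all the stated properties. The difference of two candidates for $C_a$ is a bar-invariant element of
$$\sum v^{-1}\mathbb Q[v^{-1}]E_{a'}=\sum v^{-1}\mathbb Q[v^{-1}]B_{a'},$$
and is therefore zero. ∎

## 4. Proof of Theorem B

Write $C_a=\epsilon_aB_a$. For combinations of the $N_a$, write $x\equiv y$ if all coefficients of $x-y$ vanish at $v=\infty$. By Theorem A, this restricts on $\mathbf U$ to the usual congruence modulo $v^{-1}$ times the crystal lattice, and $E_a\equiv C_a\equiv N_a$.

Call $x\in\mathbf U$ *positive* if $x\equiv b$ for some $b\in\mathbf B$. Then $\epsilon_a=1$ exactly when some positive element is congruent to $N_a$.

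We use three facts valid for every symmetrizable Cartan datum, and one about cyclic quivers. Put $\mathbf U[i]=(u_i\mathbf U)^\perp$ and $\mathbf U'[i]=(\mathbf Uu_i)^\perp$. Let $\alpha_i$ be the degree of $u_i$, and let $[y:b]$ be the coefficient of $b\in\mathbf B$ in $y$.

**(K1)** [L2, 14.4, 16.1, 17.3] We have $\mathbf U=\bigoplus_nu_i^{(n)}\mathbf U[i]$. The Kashiwara operator $\sum u_i^{(n)}x_n\mapsto\sum u_i^{(n+1)}x_n$, where $x_n\in\mathbf U[i]$, preserves positivity. The anti-automorphism fixing all $u_i$ preserves $\mathbf B$ and the form.

**(K2)** [L2, 38.1–38.2; L3, 1.2, 1.8] The braid operator $T_i$ is an isometric algebra isomorphism $\mathbf U[i]\to\mathbf U'[i]$, acting on degrees by the reflection $s_i$. Both it and its inverse preserve positivity.

**(K3)** [L2, 14.3.2, 14.4] Given $b\in\mathbf B$ and $i$, let $n$ be maximal with $b\in u_i^n\mathbf U$. There is $b'\in\mathbf B$ such that, for all $y\in\mathbf U$,
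$$[u_i^{(n)}y:b]=[y:b'],\qquad [u_i^{(n')}y:b]=0\quad\text{for }n'>n.$$

**(K4)** [LTV, §4.3–4.4; Sc, §1] Consider the generic Hall algebra of a cyclic quiver with at least two vertices. For a simple $L$, let $e=\langle L\rangle$, and let $D$ be the adjoint of left multiplication by $e$. Every $x$ is uniquely $\sum e^{(n)}x_n$ with $Dx_n=0$. The $x_n$ are obtained from $x$ by universal polynomials in these two operators [L2, 16.1]. The operators $\tilde f_Lx=\sum e^{(n+1)}x_n$ preserve $\equiv$. Every aperiodic $\langle M\rangle$ is congruent to some $\tilde f_{L_1}\cdots\tilde f_{L_s}1$.

### 4.1. Kashiwara operators for exceptional modules

**Lemma 4.** Let $M$ be a $P_t$, an $I_t$, or a simple object in a tube of rank $\geq2$. Put $e=\langle M\rangle$ and $\beta=\underline{\dim}M$. Let $x_0,\dots,x_s\in\mathbf U$ be orthogonal to $e\mathbf U$. Suppose that a real linear form $\theta$ satisfies:

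- $\theta(\beta)=0$ and $\theta(\delta)>0$;
- if $Y$ is a quotient of $M$, or of a module in the support of some $x_n$, then $\theta(\underline{\dim}Y)>0$ or $\underline{\dim}Y\in\mathbb N\beta$.

If $\sum e^{(n)}x_n$ is positive, then so is $\sum e^{(n+1)}x_n$. The same holds with all products reversed and with submodules in place of quotients.

*Proof.* The proof of Lemma 2 shows that $e\in\mathbf U$. By (K1), $\mathfrak m_\beta$ is positive, so it is congruent to a single $\pm N_a$. The element $e$ is one of the $N_a$, and by (7) it has coefficient $1$ in $\mathfrak m_\beta$. Hence $e\equiv\mathfrak m_\beta$ is positive. By (2),
$$(e,e)=(1-v^{-2\langle\beta,\beta\rangle})^{-1}.$$

The hypotheses impose finitely many strict inequalities on $\theta$. After a small perturbation, we may assume that $\ker\theta\cap\mathbb Q\mathbf I=\mathbb Q\beta$. Put
$$\mathbf U(\theta)=\Bigl(\sum_{\theta(\gamma)<0}\mathbf U_\gamma\mathbf U\Bigr)^\perp .$$
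An element of $\mathbf U_\gamma\mathbf U$ is supported on modules having a quotient of dimension vector $\gamma$. So $e$ and the $x_n$ lie in $\mathbf U(\theta)$.

We now forget the modules and retain only the following data:

- a positive real root $\beta$, and a form $\theta$ with $\theta(\delta)>0$ and rational kernel $\mathbb Q\beta$;
- a positive element $e\in\mathbf U(\theta)$ of degree $\beta$, with the norm displayed above;
- elements $x_n\in\mathbf U(\theta)\cap(e\mathbf U)^\perp$.

We prove the conclusion for such data by induction on the number of positive roots on which $\theta$ is negative. This number is finite because $\theta(\delta)>0$.

If it is zero, then $\theta(\beta)=0$ forces $\beta$ to be a simple root $\alpha_i$. The norm of $e$ gives $e=\pm u_i$, and positivity gives $e=u_i$. Now (K1) applies.

Otherwise, choose $i$ with $\theta(\alpha_i)<0$. Then $\mathbf U(\theta)\subset\mathbf U[i]$. For $x,z\in\mathbf U[i]$,
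$$x\perp z\mathbf U\quad\Longrightarrow\quad T_ix\perp(T_iz)\mathbf U.\tag{8}$$
Indeed, $\mathbf U=T_i\mathbf U[i]\oplus\mathbf Uu_i$. The first summand is handled by (K2), and the second by $T_ix\perp\mathbf Uu_i$.

If $\theta(s_i\gamma)<0$, then $\mathbf U_\gamma$ is spanned by elements $(T_iz)u_i^n$, where $z\in\mathbf U[i]$ has degree $s_i\gamma+n\alpha_i$. The form $\theta$ is negative on this degree. So (8) gives $T_i\mathbf U(\theta)\subset\mathbf U(\theta s_i)$. It also gives $T_ix_n\perp(T_ie)\mathbf U$.

Thus $s_i\beta$, $\theta s_i$, $T_ie$ and the $T_ix_n$ are data of the same kind, and $\theta s_i$ is negative on one fewer positive root. Induction and (K2) finish the proof. The reversed statement follows by applying the anti-automorphism in (K1) to the retained data. ∎

### 4.2. Homogeneous indices

We show that $\epsilon_{(0,\lambda)}=1$. Fix a large $q$ and a tube $\mathcal T$ containing a module of $X(0,1)$. In degrees $m\delta$, let $\rho$ denote restriction of functions to $\mathcal T$.

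A submodule of defect zero of an object of $\mathcal T$ lies in $\mathcal T$, as does the quotient. So $\rho$ is an algebra homomorphism. Its target is the classical Hall algebra. We identify this with the ring of symmetric functions so that
$$\rho(\mathfrak m_{n\delta})=\rho(H_n)=h_n$$
[M, III.3–4]. No index $(0,\lambda)$ is smaller than another index. Hence (4) gives
$$\rho(C_{(0,\lambda)})=s_\lambda,\qquad\rho(C_{(c,\lambda)})=0\quad\text{for }c\neq0.\tag{9}$$

We claim that, for $y\in\mathcal H_q$ of degree $m\delta-\nu$,
$$\rho(\mathfrak m_\nu y)\text{ involves only Schur functions $s_\lambda$ with }\lambda_1\delta\geq\nu\text{ componentwise.}\tag{10}$$

We may take $y=[Y]$. The coefficient of $[Z]$ in $\mathfrak m_\nu[Y]$ is proportional to the number $\operatorname{inj}(Y,Z)$ of injections $Y\to Z$. The identity
$$|\operatorname{Hom}(Y,Z)|=\sum_{K\subset Y}\operatorname{inj}(Y/K,Z)$$
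shows inductively that $\operatorname{inj}(Y,-)$ is a combination of the functions $|\operatorname{Hom}(Y',-)|$, with $Y'$ a quotient of $Y$.

Restrict these functions to objects of $\mathcal T$ of dimension vector $m\delta$. A preprojective summand $P$ of $Y'$ contributes the constant factor $q^{\langle P,m\delta\rangle}$. Every other summand outside $\mathcal T$ contributes $1$. So we may assume $Y'\in\mathcal T$.

Applying the identity again gives a combination of functions $\operatorname{inj}(Y'',-)$, where $Y''\in\mathcal T$ has dimension vector $(m-n)\delta\leq m\delta-\nu$. Such a function is proportional to $h_n[Y'']$, and $n\delta\geq\nu$. Pieri's rule now gives (10).

We induct on $|\lambda|$, the empty partition being trivial. Put $b=B_{(0,\lambda)}$. Apply (K3) successively to the vertices $1,2,\dots$. This gives $\nu\in\mathbb N\mathbf I$ and $b'\in\mathbf B$ such that
$$[\mathfrak m_\nu b':b]=1,\qquad[\mathfrak m_{\nu'}y:b]=0\quad\text{for all $y$ and all }\nu'>_{\rm lex}\nu.$$
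By (9), $s_\lambda$ has coefficient $\epsilon_{(0,\lambda)}$ in $\rho(\mathfrak m_\nu b')$. So $\nu\leq\lambda_1\delta$ componentwise, by (10).

On the other hand, let $\lambda^-=(\lambda_2,\lambda_3,\dots)$. Then $s_\lambda$ occurs in
$$h_{\lambda_1}s_{\lambda^-}=\rho(\mathfrak m_{\lambda_1\delta}C_{(0,\lambda^-)}).$$
So $\lambda_1\delta$ is not lexicographically larger than $\nu$. Therefore $\nu=\lambda_1\delta$.

Consequently $\epsilon_{(0,\lambda)}$ is the coefficient of $s_\lambda$ in $h_{\lambda_1}\rho(b')$. By induction and (9), $\rho(b')$ is zero or a Schur function. Pieri's rule makes the coefficient nonnegative, so $\epsilon_{(0,\lambda)}=1$.

### 4.3. Regular indices

Let $W$ be the span of the $N_{(c,\lambda)}$ with $c_\pm=0$. Fix a tube $\mathcal T$ of rank $\geq2$. By (1), $W=\mathcal H(\mathcal T)\otimes W'$, where $\mathcal H(\mathcal T)$ is the generic Hall algebra of the tube and $W'$ is spanned by the $N_a\in W$ with no component in $\mathcal T$.

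Let $L$ be simple in $\mathcal T$, and put $e=\langle L\rangle$ and $\beta=\underline{\dim}L$. The kernel of a surjection from a regular module onto $L$ is regular, and only its component in $\mathcal T$ differs from that of the module. So left multiplication by $e$ and its adjoint $D$ preserve $W$ and act on its first factor. By (I), they also preserve $\mathbf U$. Hence, for $x\in W\cap\mathbf U$, the components $x_n$ in (K4) lie in $W\cap\mathbf U$ and are orthogonal to $e\mathbf U$.

Put $\kappa=|\beta|/\langle\beta,\beta\rangle$ and
$$\theta(\gamma)=|\gamma|-\kappa\langle\beta,\gamma\rangle+K\partial(\gamma).$$
Then $\theta(\beta)=0$ and $\theta(\delta)>0$. Also $\theta$ is positive on every other regular simple $L'$, since $\operatorname{Hom}(L,L')=0$. A quotient of a regular module is regular or has positive defect, and only finitely many dimension vectors are involved. So Lemma 4 applies for large $K$. Thus $\tilde f_L$ preserves positivity on $W\cap\mathbf U$.

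Suppose now that $E_{a_0}\in W$ is positive and that $a_0$ has no component in $\mathcal T$. Let $a$ be obtained by adding an aperiodic component in $\mathcal T$. By (K4), a product of operators $\tilde f_L$ takes $E_{a_0}\equiv N_{a_0}$ to an element congruent to $N_a$. This element is positive, so $\epsilon_a=1$.

Starting from §4.2 and treating the tubes one at a time, we get $\epsilon_a=1$ whenever $c_\pm=0$.

### 4.4. All indices

Let $a=(c,\lambda)$, and let $a_0$ be obtained by setting $c_\pm=0$. Then $E_{a_0}\in W$ is positive, and
$$\langle M(c_-)\rangle\,E_{a_0}\,\langle M(c_+)\rangle\equiv N_a.$$

Build this product by multiplying on the left by the factors $\langle P_t\rangle^{(c_-(t))}$, in decreasing order of $t$. At each stage the current element $x$ is supported on modules with no nonzero map to $P_t$. In particular, $x\perp\langle P_t\rangle\mathbf U$.

Quotients of these modules also have no nonzero map to $P_t$. The same holds for proper quotients of $P_t$, because $\operatorname{End}P_t$ is a field. Put
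$$\beta=\underline{\dim}P_t,\qquad\kappa=|\beta|/\langle\beta,\beta\rangle,\qquad\theta(\gamma)=|\gamma|-\kappa\langle\gamma,\beta\rangle.$$
Then $\theta(\beta)=0$, and $\theta$ is positive on all these nonzero quotients. It is positive on $\delta$ because $\partial(\beta)<0$. Repeated use of Lemma 4 shows that $\langle P_t\rangle^{(n)}x$ is positive for every $n$.

Finally, multiply on the right by the factors $\langle I_t\rangle^{(c_+(t))}$, in decreasing order of $t$. The reversed form of Lemma 4 applies in the same way, with $\beta=\underline{\dim}I_t$ and $\theta(\gamma)=|\gamma|-\kappa\langle\beta,\gamma\rangle$. So the whole product is positive, and $\epsilon_a=1$. ∎
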